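\documentclass{article}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\GdRB}{\mathrm{G}_{\mathrm{dRB}}}
\newcommand{\Gh}{\mathrm{G}^{\mathrm h}_{\mathrm{dRB}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lie}{\operatorname{Lie}}
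\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\sbar}{\overline{\sigma}}

\title{De Rham-Betti Groups of Type IV Abelian Fourfolds:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ji's theorem that the de Rham-Betti group of a simple abelian fourfold of type IV over $\qbar$ equals its Mumford-Tate group. The main observation is that, for any abelian variety over $\qbar$, the first group cannot have codimension one in the second. One sees this by taking the product with a CM elliptic curve. For fourfolds, an elementary dimension estimate then finishes the proof. We do not use Gross's period formula, Chudnovsky's theorem, or the computation of the Mumford-Tate groups by Moonen and Zarhin.
\end{abstract}

\tableofcontents

\section{Introduction}

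The periods of an abelian variety $A$ over $\qbar$ are the matrix entries of the comparison isomorphism
$$\rho:\HH^1(A,\Q)\otimes_{\Q}\CC\cong\HH^1_{\mathrm{dR}}(A/\qbar)\otimes_{\qbar}\CC.$$
Whenever $\rho$ takes a rational tensor to a tensor defined over $\qbar$, the periods satisfy polynomial relations. In Andr\'e's formalism \cite[Chapter 7]{And}, these tensors are the invariants of a $\Q$-algebraic group, the \emph{de Rham-Betti group} $\GdRB(A)$. It lies in the Mumford-Tate group $\MT(A)$, and Grothendieck's period conjecture predicts equality. This is known for products of elliptic curves \cite{KSV,Kah} and for simple abelian surfaces with $\End^\circ(A)\neq\Q$ \cite{KSV}. We are concerned with the following fourfolds.

\begin{definition}
A simple abelian variety $A$ is of \emph{type IV} if the centre of $\End^\circ(A)$ is a CM-field. A fourfold whose endomorphism algebra is an imaginary quadratic field is of \emph{Weil type} if the two embeddings of this field occur in $\HH^{1,0}(A)$ with multiplicities $2$ and $2$. It is of \emph{anti-Weil type} if the multiplicities are $1$ and $3$.
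\end{definition}

Our purpose is to simplify the proof of the main result of Ji \cite[Theorems 1.4 and 1.5]{Ji1}.

\begin{theorem}[=Theorem \ref{main}]\label{intromain}
Let $A$ be a simple abelian fourfold of type IV over $\qbar$ which is not of anti-Weil type. Then $\GdRB(A)=\MT(A)$. In particular this holds if $\End^\circ(A)$ is a CM-field of degree $8$ or $4$.
\end{theorem}

The anti-Weil case was left open in \cite{Ji1} and settled by Ji in \cite{Ji3}. We include it as Theorem \ref{antiweil}, so that all simple fourfolds of type IV are covered.

The proofs of Theorem \ref{intromain} in \cite{Ji1} and \cite{Ji3} follow the same plan, outlined in \cite[Section 1.2]{Ji3}. They start from the description of $\MT(A)$ by Moonen and Zarhin \cite{MZ1} and eliminate its proper reductive subgroups. The CM case requires a long enumeration of groups of signed permutation matrices. The quartic case requires calculations with rational forms of $\fsl_2$. The centre is determined from Gross's period formula \cite{Gro} and Chudnovsky's algebraic independence theorem \cite{Chu}.

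We start instead from a general statement, which we have not found in the literature.

\begin{theorem}[=Theorem \ref{gap}]\label{introgap}
Let $A$ be any abelian variety over $\qbar$. If $\GdRB(A)$ has codimension at most one in $\MT(A)$, then the two groups are equal.
\end{theorem}

This replaces all the period computations. It also means that neither group has to be identified. Up to homotheties, both lie in the unitary group determined by the endomorphisms and a polarization. That group has dimension $4$, $8$ or $16$, so it is enough to prove the lower bounds $3$, $7$ and $15$. Each bound takes a paragraph or two in Section \ref{sectmain}. Beyond textbook material, the only input for Theorem \ref{intromain} is Theorem \ref{input}. It records consequences of the theorems of W\"ustholz and Deligne that hold for every abelian variety, and it is also the starting point of \cite{Ji1,Ji3}.

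Several of the ideas have earlier sources. The link between subtori of codimension one and imaginary quadratic fields is \cite[Key Lemma 7.3]{MZ1}. Comparing a determinant of $\HH^1(A)$ with a CM elliptic curve is the idea behind \cite{Gro}, and Hodge groups of products with such a curve are studied in \cite{MZ2}. Our point is that W\"ustholz's theorem for the curve then suffices. The presence of the homotheties in $\GdRB(A)$ is a theorem of Ji \cite{Ji2}, which we reprove in a few lines. The obstructions met in Section \ref{sectmain}, namely a dihedral Galois group, the signs of a polarization and self-duality, all occur in \cite{Ji1}; here they are reached without the calculations. The auxiliary sixfold in Section \ref{sectanti} is Ji's idea \cite{Ji3} and rests on van Geemen's half twist \cite{vG}.

Much more general statements about periods are the subject of the recent preprint \cite{OAI}, which we know only through its use in \cite{Wan}. Nothing here depends on it.

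\medskip
\noindent\textbf{Notations and Conventions}
\begin{enumerate}
\item We take $\qbar\subset\CC$, put $\Gamma=\mathrm{Gal}(\qbar/\Q)$, and write $c\in\Gamma$ for complex conjugation.
\item For an algebraic group $G$ over $\Q$, the $\Gamma$-module $X^*(G)$ of characters of $G_{\qbar}$ is written additively. It is torsion free if $G$ is connected.
\item Abelian varieties are nonzero. We put $V=\HH^1(A,\Q)$ and fix a polarization form $\phi$ on $V$. We identify $\End^\circ(A)=\End(A)\otimes\Q$ with its image in $\End(V)$, which is the algebra of Hodge endomorphisms. The group of homotheties of $V$ is denoted by $\Gm$.
\end{enumerate}

\section{Preliminaries}

\subsection{De Rham-Betti Structures and Groups}

A \emph{de Rham-Betti structure} consists of a $\Q$-vector space, a $\qbar$-vector space, both of finite dimension, and an isomorphism between their complexifications. These structures form a neutral Tannakian category over $\Q$, with the first vector space as fibre functor. The group $\GdRB(A)\subset\GL(V)$ is the Tannakian group of $(V,\HH^1_{\mathrm{dR}}(A/\qbar),\rho)$.

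\begin{theorem}\label{input}
Let $A$ be an abelian variety over $\qbar$.
\begin{enumerate}
\item $\GdRB(A)$ is a connected reductive $\Q$-subgroup of $\MT(A)$.
\item The commutant of $\GdRB(A)$ in $\End(V)$ is $\End^\circ(A)$.
\end{enumerate}
\end{theorem}

For (1) see \cite[Theorems 2.6 and 5.12]{KSV} and \cite[Section 7.5.3]{And}, and for (2) see \cite[Theorem 3.8]{BC}. Connectedness is formal, the inclusion comes from Deligne's theorem on absolute Hodge classes \cite{Del}, and the rest comes from W\"ustholz's analytic subgroup theorem \cite{Wus}.

We also use two formal facts, both instances of \cite[Proposition 2.21]{DM}. First, $\GdRB(A\times B)$ is a subgroup of $\GdRB(A)\times\GdRB(B)$ which projects onto each factor. Second, $\phi$ exhibits the Tate structure $\Q_{\mathrm{dRB}}(-1)$ as a quotient of $V\otimes V$. The action on this quotient is a character $\nu:\GdRB(A)\to\GL_1$, defined over $\Q$, with
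$$\phi(gv,gw)=\nu(g)\phi(v,w).$$
It is compatible with the projections above, and it is surjective because $\pi$ is transcendental.

\subsection{Hodge Groups and Their Characters}

Let $h:\mathrm{U}(1)\to\GL(V_\R)$ be the homomorphism for which $h(z)$ acts on $V^{p,q}$ as $z^{p-q}$. The \emph{Hodge group} $\Hdg(A)$ is the smallest $\Q$-subgroup of $\GL(V)$ whose real points contain the image of $h$. It is connected and reductive, it preserves $\phi$, and its commutant is $\End^\circ(A)$. Moreover $\MT(A)=\Gm\cdot\Hdg(A)$ and $\Hdg(A\times B)\subset\Hdg(A)\times\Hdg(B)$.

The \emph{degree} of $\lambda\in X^*(\Hdg(A))$ is the integer defined by $\lambda(h(z))=z^{\deg\lambda}$. It does not change when $\lambda$ is pulled back to $\Hdg(A\times B)$. Since $h(z)$ is a real point, $\deg(c\lambda)=-\deg\lambda$.

\begin{lemma}\label{degree}
If $\lambda\in X^*(\Hdg(A))$ satisfies $\deg(\gamma\lambda)=0$ for all $\gamma\in\Gamma$, then $\lambda=0$.
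\end{lemma}

\begin{proof}
The group $\bigcap_\gamma\ker(\gamma\lambda)$ is defined over $\Q$ and contains the image of $h$.
\end{proof}

\section{De Rham-Betti Groups of Codimension at Most One}

Throughout this section $A$ is an arbitrary abelian variety over $\qbar$. We first remove the homotheties, and then prove Theorem \ref{introgap}.

\subsection{Existence of Homotheties}

\begin{definition}
Let $\Gh(A)$ be the identity component of $\ker\nu\subset\GdRB(A)$.
\end{definition}

This group appears in \cite{KSV,Ji1}. It is reductive, being normal in $\GdRB(A)$. It lies in $\Hdg(A)$, which is the identity component of $\MT(A)\cap\mathrm{Sp}(V,\phi)$. By the compatibility of $\nu$ with projections, $\Gh(A\times B)$ projects onto $\Gh(A)$ and onto $\Gh(B)$.

\begin{lemma}[cf.\ {\cite[Theorem 4.2]{Ji2}}]\label{homothety}
We have $\GdRB(A)=\Gm\cdot\Gh(A)$. In particular the commutant of $\Gh(A)$ is $\End^\circ(A)$.
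\end{lemma}

\begin{proof}
The rational character $\nu$ is nontrivial on the connected centre of the reductive group $\GdRB(A)$. This torus therefore has a nontrivial cocharacter $w$ defined over $\Q$. Write $V=\bigoplus V_j$, where $w(t)$ acts on $V_j$ as $t^j$. The projectors onto the $V_j$ commute with $\GdRB(A)$. By Theorem \ref{input} each $V_j$ is a sub-Hodge structure, so $\phi$ is nondegenerate on it. Hence $\nu(w(t))=t^{2j}$ whenever $V_j\neq0$. Only one $j$ can occur, and the image of $w$ is $\Gm$. The subgroup $\Gm\cdot\Gh(A)$ now has the same dimension as the connected group $\GdRB(A)$.
\end{proof}

\subsection{Excluding Codimension One}

By Lemma \ref{homothety}, the codimension of $\GdRB(A)$ in $\MT(A)$ equals that of $\Gh(A)$ in $\Hdg(A)$.

\begin{theorem}\label{gap}
If $\dim\Gh(A)\geq\dim\Hdg(A)-1$, then $\GdRB(A)=\MT(A)$.
\end{theorem}

\begin{proof}
The groups are connected, so we must rule out that $G=\Gh(A)$ has codimension exactly one in $\Hdg(A)$. Suppose it does, and write $\Lie\Hdg(A)=\Lie G\oplus\ell$ with $\ell$ a $G$-stable line. The adjoint representation of a connected reductive group has determinant one, so $G$ acts trivially on $\ell$. Thus $\Lie G$ is an ideal, and $\Hdg(A)/G$ is a one-dimensional torus over $\Q$. A generator of its character group is a nonzero $\lambda\in X^*(\Hdg(A))$ with
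$$\lambda|_G=0,\qquad \gamma\lambda=\chi(\gamma)\lambda\quad(\gamma\in\Gamma),$$
for some continuous homomorphism $\chi:\Gamma\to\{\pm1\}$. By Lemma \ref{degree}, $m=\deg\lambda$ is nonzero. Since $\deg(c\lambda)=-m$, we have $\chi(c)=-1$. So $\chi$ is the character of an imaginary quadratic field $k$.

Let $E$ be an elliptic curve over $\qbar$ with $\End^\circ(E)=k$. Its Hodge group acts on the two eigenlines $\HH^{1,0}(E)$ and $\HH^{0,1}(E)$ of $k$ through characters $\varepsilon$ and $-\varepsilon$. Here $\deg\varepsilon=1$, and $\gamma\varepsilon=\chi(\gamma)\varepsilon$ because $\Gamma$ permutes the eigenlines as it permutes the embeddings of $k$. On $\Hdg(A\times E)$, the conjugates of $\lambda-m\varepsilon$ are $\pm(\lambda-m\varepsilon)$ and have degree zero. Lemma \ref{degree} gives
$$\lambda=m\varepsilon\quad\text{on }\Hdg(A\times E).$$
The subgroup $\Gh(A\times E)$ projects onto $G$, where $\lambda$ is trivial, and onto $\Gh(E)$. Hence $m\varepsilon$ is trivial on $\Gh(E)$. As $\Gh(E)$ is connected, $\varepsilon$ is trivial on it too, and $\Gh(E)=\{1\}$. But its commutant is $k$ by Lemma \ref{homothety}, not the full matrix algebra. This is a contradiction.
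\end{proof}

\section{Setup for Simple Type IV Abelian Fourfolds}

This section fixes notation and draws the consequences of Lemma \ref{homothety} that are common to all cases. Recall that in type IV the Rosati involution induces complex conjugation on the centre of $\End^\circ(A)$ \cite[Section 21]{Mum}. So $\phi$ puts each eigenspace of the centre in duality with the conjugate eigenspace, and is zero on all other pairs of eigenspaces. The first lemma is classical \cite{Shi}, and we prove it for completeness.

\begin{lemma}\label{field}
If $A$ is a simple abelian fourfold of type IV, then $\End^\circ(A)$ is a CM-field of degree $8$, $4$ or $2$.
\end{lemma}

\begin{proof}
Let the division algebra $\End^\circ(A)$ have dimension $d^2$ over its centre $K$. Then $d^2[K:\Q]$ divides $\dim V=8$. If $d>1$, then $d=[K:\Q]=2$ and $\End^\circ(A)\otimes\CC\cong M_2(\CC)^2$. The eigenspaces of $K$ are then $W^{\oplus2}$ and $(W^*)^{\oplus2}$, where $W$ is an irreducible two-dimensional representation of $\Hdg(A)_\CC$ and $W\not\cong W^*$. If $W$ has a single Hodge type, then $h$ takes values in $(K\otimes\R)^\times$, so $\Hdg(A)$ is commutative and $W$ is reducible. Otherwise the conjugates $\pm\det W$ of $\det W$ have degree zero, so $\det W$ is trivial and $W\cong W^*$. Both cases are impossible.
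\end{proof}

\begin{setup}\label{setup}
Let $A$ be an abelian variety over $\qbar$ such that $K=\End^\circ(A)$ is a CM-field. Put $\Sigma=\mathrm{Hom}(K,\qbar)$. The eigenspaces in
$$V_\CC=\bigoplus_{\sigma\in\Sigma}V_\sigma$$
are defined over $\qbar$ and have a common dimension $n$. Put $p_\sigma=\dim V_\sigma^{1,0}$ and $q_\sigma=\dim V_\sigma^{0,1}$, so that $p_\sigma+q_\sigma=n$ and $p_{\sbar}=q_\sigma$. Let $L$ be the centralizer of $K$ in $\mathrm{Sp}(V,\phi)$. Then
$$G:=\Gh(A)\subset\Hdg(A)\subset L.$$
We denote by $\fs$ the Lie algebra of the derived group of $G$.

We have $V_{\sbar}\cong V_\sigma^*$ as representations of $L_\CC$. By the Riemann relations, the hermitian form $i\phi(v,\overline w)$ is definite, with opposite signs, on the orthogonal subspaces $V_\sigma^{1,0}$ and $V_\sigma^{0,1}$. Taking one $\sigma$ from each conjugate pair, we obtain
\begin{equation}\label{unitary}
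L_\CC\cong\prod_\sigma\GL(V_\sigma),\qquad L_\R\cong\prod_\sigma\mathrm{U}(p_\sigma,q_\sigma),\qquad\dim L=n\dim A.
\end{equation}
The determinant on $V_\sigma$ is a character $\delta_\sigma$ of $L$, and hence of its subgroups. It satisfies
$$\gamma\delta_\sigma=\delta_{\gamma\sigma},\qquad\delta_{\sbar}=-\delta_\sigma,\qquad\deg\delta_\sigma=p_\sigma-q_\sigma.$$
\end{setup}

\begin{lemma}\label{basic}
In Setup \ref{setup} the following hold.
\begin{enumerate}
\item The $V_\sigma$ are pairwise non-isomorphic representations of $G_\CC$, and each is irreducible under $\fs_\CC$.
\item If $n>1$, then $p_\sigma q_\sigma\neq0$ for some $\sigma$.
\item If some $V_\sigma$ is self-dual under $\fs_\CC$, then $\dim G>\dim\fs$, and $p_\tau\neq q_\tau$ for some $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The reductive group $G_\CC$ has commutant $K\otimes\CC=\CC^\Sigma$, so the $V_\sigma$ are irreducible and pairwise non-isomorphic. The centre acts on each by scalars, so each stays irreducible under $\fs_\CC$.

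(2) Otherwise $h$ takes values in the centre of $L$. Then $\Hdg(A)$ is commutative and $\fs=0$, contrary to (1).

(3) Suppose $\delta_\sigma|_G=0$. The connected centre of $G$ then acts on $V_\sigma$ by $n$th roots of unity, hence trivially. So $V_\sigma\cong V_\sigma^*\cong V_{\sbar}$ under $G_\CC$, contrary to (1). Therefore $\delta_\sigma|_G\neq0$, and $G$ is not semisimple. By Lemma \ref{degree}, some conjugate $\delta_\tau$ of $\delta_\sigma$ has nonzero degree.
\end{proof}

\section{De Rham-Betti Groups of Simple Type IV Abelian Fourfolds}\label{sectmain}

We now come to the main theorem.

\begin{theorem}\label{main}
Let $A$ be a simple abelian fourfold of type IV over $\qbar$ which is not of anti-Weil type. Then $\GdRB(A)=\MT(A)$.
\end{theorem}

We work in Setup \ref{setup} with $\dim A=4$, and show that $\dim G\geq4n-1$ for $n=1,2,4$ in turn.

\subsection{Simple CM Abelian Fourfolds}

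\begin{proposition}\label{cm}
If $[K:\Q]=8$, then $\dim G\geq3$.
\end{proposition}

\begin{proof}
Here $G$ is a torus. By Lemma \ref{basic}(1), the map $\sigma\mapsto\delta_\sigma|_G$ identifies $\Sigma$ with a $\Gamma$-orbit of eight elements in $X^*(G)$. So the image $D$ of $\Gamma$ in $\mathrm{Aut}\,X^*(G)$ is a finite group of order divisible by $8$.

Suppose $\dim G\leq2$. A finite subgroup of $\GL_2(\Z)$ preserves a Euclidean metric, and its rotations form a cyclic subgroup of order $1,2,3,4$ or $6$ and of index at most two. Hence $\dim G=2$, and $D$ consists of the four powers of a quarter turn $r$ together with four reflections.

Since $r^2=-1$, we have $r^2\sigma=\sbar$ for all $\sigma$. Along each of the two $\langle r\rangle$-orbits in $\Sigma$, the numbers $\deg\delta_\sigma=\pm1$ therefore read $1,1,-1,-1$ up to a cyclic shift. So we can choose $\sigma$ and $\tau$ in different orbits such that $\lambda=\delta_\sigma-\delta_\tau$ satisfies $\deg(r^j\lambda)=0$ for all $j$. The element $s\in D$ with $s\sigma=\tau$ is a reflection, so $s\tau=\sigma$ and $s\lambda=-\lambda$. Every element of $D$ has the form $r^j$ or $r^js$, so all conjugates of $\lambda$ have degree zero. By Lemma \ref{degree}, $\delta_\sigma=\delta_\tau$ on $\Hdg(A)$, and hence on $G$. This contradicts Lemma \ref{basic}(1).
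\end{proof}

\subsection{Abelian Fourfolds with a Quartic Endomorphism Field}

\begin{proposition}\label{quartic}
If $[K:\Q]=4$, then $\dim G\geq7$.
\end{proposition}

\begin{proof}
Each $V_\sigma$ is a two-dimensional irreducible representation of $\fs_\CC$. So $\fs_\CC$ maps onto $\fsl(V_\sigma)$, and $V_\sigma$ is self-dual. By Lemma \ref{basic}(2) and (3), one conjugate pair of embeddings has signature $(1,1)$, the other is definite, and $\dim G>\dim\fs$. By \eqref{unitary},
$$\fs_\R\subset\fsu(1,1)\times\fsu(2),$$
and both projections are onto. The two factors are simple real Lie algebras. They are not isomorphic, since only the second is compact. By Goursat's lemma the inclusion is an equality, and $\dim G>6$.
\end{proof}

\subsection{Weil Type Abelian Fourfolds}

We need a standard fact from representation theory.

\begin{lemma}\label{sl4}
A proper semisimple subalgebra of $\fsl_4(\CC)$ which acts irreducibly on $\CC^4$ preserves a nondegenerate symmetric or alternating form.
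\end{lemma}

\begin{proof}
By Schur's lemma it suffices to show that $\CC^4$ is self-dual. If the subalgebra is not simple, then $\CC^4$ is a tensor product of two two-dimensional representations, and these are self-dual. The simple Lie algebras of dimension less than $15$ are $\fsl_2$, $\fsl_3$, $\mathfrak{sp}_4$ and $\mathfrak{g}_2$. The algebra $\fsl_3$ has no irreducible representation of dimension $4$. For the other three the Weyl group contains $-1$, so every representation is self-dual.
\end{proof}

\begin{proposition}\label{weil}
If $A$ is of Weil type, then $\dim G\geq15$.
\end{proposition}

\begin{proof}
We have $p_\tau=q_\tau$ for both embeddings $\tau$, so $V_\sigma$ is not self-dual under $\fs_\CC$ by Lemma \ref{basic}(3). Lemma \ref{sl4} gives $\fs_\CC=\fsl(V_\sigma)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
By Lemma \ref{field} we are in Setup \ref{setup}, with $n=1$, $2$ or $4$. If $n=4$, then Lemma \ref{basic}(2) excludes the multiplicities $0$ and $4$, so $A$ is of Weil type. Propositions \ref{cm}, \ref{quartic} and \ref{weil} thus give
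$$\dim G\geq4n-1=\dim L-1\geq\dim\Hdg(A)-1$$
in every case, and Theorem \ref{gap} applies.
\end{proof}

\begin{remark}
The equality $\GdRB(A)=\MT(A)$ is also proved in \cite{Ji3} for simple CM abelian varieties of prime dimension $p$. This too follows from Theorem \ref{gap}, by the counting argument of \cite[Theorem 2]{Rib}. As in Proposition \ref{cm}, the image of $\Gamma$ in $\mathrm{Aut}\,X^*(G)$ has an orbit of size $2p$, so it contains an element of order $p$. An integer matrix of order $p$ has size at least $p-1$. Hence $\dim G\geq p-1=\dim L-1$.
\end{remark}

\section{De Rham-Betti Groups of Anti-Weil Type Abelian Fourfolds}\label{sectanti}

This section is not needed for Theorem \ref{main}. It treats the remaining case by combining Theorem \ref{gap} with the auxiliary sixfold of \cite{Ji3}.

\begin{theorem}\label{antiweil}
If $A$ is an abelian fourfold of anti-Weil type over $\qbar$, then $\GdRB(A)=\MT(A)$.
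\end{theorem}

Here we appeal directly to Deligne's theorem that Hodge classes on complex abelian varieties are absolutely Hodge \cite[Main Theorem 2.11]{Del}. We use it in the following form. Let $B$ and $X$ be complex abelian varieties, let $f:\HH^1(B,\Q)\to\HH^3(X,\Q)(1)$ be a morphism of Hodge structures, and let $\alpha\in\mathrm{Aut}(\CC)$. Then the $\alpha$-conjugate of $f$ in de Rham cohomology comes from a morphism of Hodge structures $\HH^1(B^\alpha,\Q)\to\HH^3(X^\alpha,\Q)(1)$.

\begin{lemma}\label{levelone}
Let $X$ be an abelian variety over $\qbar$, and let $U\subset\HH^3(X,\Q)$ be a sub-Hodge structure with $U_\CC=U^{2,1}\oplus U^{1,2}$. Then every $\Gh(X)_\CC$-stable subspace $P\subset U_\CC$ is the sum of $P\cap U^{2,1}$ and $P\cap U^{1,2}$.
\end{lemma}

\begin{proof}
We may assume $U\neq0$. There are a principally polarized complex abelian variety $B$ and an isomorphism of Hodge structures $f:\HH^1(B,\Q)\to U(1)$. For each $\alpha\in\mathrm{Aut}(\CC/\qbar)$ we have $X^\alpha_\CC\cong X_\CC$, so Deligne's theorem embeds the Hodge structure $\HH^1(B^\alpha,\Q)$ in $\HH^3(X,\Q)(1)$. The image of $\HH^1(B^\alpha,\Z)$ determines $B^\alpha$, so the $B^\alpha$ fall into countably many isomorphism classes. Each class has countably many polarizations. The moduli point of $B$ thus has a countable orbit under $\mathrm{Aut}(\CC/\qbar)$, and is therefore algebraic. Hence we may take $B$ to be defined over $\qbar$.

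The map $f$ is rational and commutes with $h$, so it is equivariant for $\Hdg(X\times B)$. The subgroup $\Gh(X\times B)$ projects onto $\Gh(X)$ and onto $\Gh(B)$. So $f^{-1}(P)$ is stable under the reductive group $\Gh(B)_\CC$. By Lemma \ref{homothety} it is the image of a projector in $\End^\circ(B)\otimes\CC$, and such a projector respects the Hodge decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{antiweil}]
We use Setup \ref{setup} and choose $\sigma$ with $(p_\sigma,q_\sigma)=(1,3)$. Then $\wedge^2V_\sigma$ has Hodge types $(1,1)$ and $(0,2)$, and the line $\wedge^4V_\sigma$ has type $(1,3)$. Let $E$ be an elliptic curve over $\qbar$ with complex multiplication by $K$, normalized so that $K$ acts on $\HH^{1,0}(E)$ through $\sigma$. The subspace
$$\bigl(\wedge^2V_\sigma\otimes\HH^{1,0}(E)\bigr)\oplus\bigl(\wedge^2V_{\sbar}\otimes\HH^{0,1}(E)\bigr)\subset\HH^3(A\times E,\CC)$$
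is defined over $\Q$, because $\mathrm{Aut}(\CC)$ permutes its two summands. It has types $(2,1)$ and $(1,2)$.

Let $P\subset\wedge^2V_\sigma$ be stable under $\fs_\CC$. It is then stable under $G_\CC$, whose centre acts on $V_\sigma$ by scalars. Lemma \ref{levelone}, applied to $P\otimes\HH^{1,0}(E)$, gives $P=P^{1,1}\oplus P^{0,2}$. For reasons of type, both summands are isotropic for the wedge pairing $\wedge^2V_\sigma\times\wedge^2V_\sigma\to\wedge^4V_\sigma$. So if this pairing is nondegenerate on $P$, then $\dim P$ is even.

Suppose $\fs_\CC\neq\fsl(V_\sigma)$. By Lemma \ref{sl4}, $\fs_\CC$ preserves a nondegenerate form on $V_\sigma$. If the form is alternating, let $P$ be the line spanned by the dual bivector. If it is symmetric, let $P$ be one of the two three-dimensional eigenspaces of the associated Hodge star operator on $\wedge^2V_\sigma$. In both cases $P$ is $\fs_\CC$-stable, nondegenerate for the wedge pairing, and of odd dimension. This is a contradiction. Hence $\dim G\geq15=\dim L-1$, and Theorem \ref{gap} applies.
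\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}
\addcontentsline{toc}{section}{Bibliography}

\bibitem{And} Y.~Andr\'e, \emph{Une introduction aux motifs (motifs purs, motifs mixtes, p\'eriodes)}, Panoramas et Synth\`eses 17, Soc. Math. France, 2004.

\bibitem{BC} J.-B.~Bost and F.~Charles, \emph{Some remarks concerning the Grothendieck period conjecture}, J. reine angew. Math. 714 (2016), 175--208.

\bibitem{Chu} G.~V.~Chudnovsky, \emph{Algebraic independence of values of exponential and elliptic functions}, Proc. ICM (Helsinki, 1978), Acad. Sci. Fennica, 1980, 339--350.

\bibitem{Del} P.~Deligne, \emph{Hodge cycles on abelian varieties} (notes by J.~S.~Milne), in: Hodge Cycles, Motives, and Shimura Varieties, Lecture Notes in Math. 900, Springer, 1982, 9--100.

\bibitem{DM} P.~Deligne and J.~S.~Milne, \emph{Tannakian categories}, ibid., 101--228.

\bibitem{vG} B.~van Geemen, \emph{Half twists of Hodge structures of CM-type}, J. Math. Soc. Japan 53 (2001), 813--833.

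\bibitem{Gro} B.~H.~Gross, \emph{On the periods of abelian integrals and a formula of Chowla and Selberg}, Invent. Math. 45 (1978), 193--211.

\bibitem{Ji1} Z.~Ji, \emph{De Rham-Betti groups of type IV abelian varieties}, arXiv:2511.01072 (2025).

\bibitem{Ji2} Z.~Ji, \emph{Weight of the de Rham-Betti structures of abelian varieties}, arXiv:2605.07009 (2026).

\bibitem{Ji3} Z.~Ji, \emph{De Rham-Betti groups of type IV abelian fourfolds}, arXiv:2607.23171 (2026).

\bibitem{Kah} B.~Kahn, \emph{The fullness conjectures for products of elliptic curves} (with an appendix by C.~Demarche), J. reine angew. Math. 819 (2025), 301--318.

\bibitem{KSV} T.~Kreutz, M.~Shen and C.~Vial, \emph{De Rham--Betti classes with coefficients}, arXiv:2206.08618. Numbering follows the version with this title.

\bibitem{MZ1} B.~Moonen and Yu.~Zarhin, \emph{Hodge classes and Tate classes on simple abelian fourfolds}, Duke Math. J. 77 (1995), 553--581.

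\bibitem{MZ2} B.~Moonen and Yu.~Zarhin, \emph{Hodge classes on abelian varieties of low dimension}, Math. Ann. 315 (1999), 711--733.

\bibitem{Mum} D.~Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

\bibitem{OAI} OpenAI, \emph{Monodromy and algebraic relations among periods}, preprint, December 2026.

\bibitem{Rib} K.~A.~Ribet, \emph{Hodge classes on certain types of abelian varieties}, Amer. J. Math. 105 (1983), 523--538.

\bibitem{Shi} G.~Shimura, \emph{On analytic families of polarized abelian varieties and automorphic functions}, Ann. of Math. 78 (1963), 149--192.

\bibitem{Wan} Z.~Wang, \emph{Conditional proof of the full-denominator Lang-Rohrlich conjecture via a Fermat period matrix}, arXiv:2612.21122 (2026).

\bibitem{Wus} G.~W\"ustholz, \emph{Algebraische Punkte auf analytischen Untergruppen algebraischer Gruppen}, Ann. of Math. 129 (1989), 501--517.

\end{thebibliography}
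\end{document}
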